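\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\Ci}{\mathscr{C}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\numberwithin{equation}{section}

\title[A short proof of quenched limit theorems]{A short proof of the quenched limit theorems for random U(1) extensions of expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 37H12, 37D30, 60F05; Secondary: 37C30}
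\keywords{Quenched limit theorem, transfer operator, partially expanding map, energy inequality}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the quenched decay of correlations, central limit theorem, large deviation principle and local central limit theorem of Chung, Nakano and Wittsten for random U(1) extensions of expanding circle maps. The uniform spectral gap comes from an energy inequality on the torus, proved by one integration by parts. The limit theorems then follow because the moment generating functions have no zeros in a fixed disc. We use no semiclassical analysis, quasi-compactness, multiplicative ergodic theorem or implicit function theorem. In place of partial captivity, we only need that the ceiling function is not cohomologous to a constant.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\sigma$ be an invertible, ergodic, measure-preserving transformation of a probability space $(\Omega,\mathcal F,\PP)$, and let $M$ be a measurable space. A measurable map $(\omega,z)\mapsto T_\omega(z)$ from $\Omega\times M$ to $M$ generates a \emph{random dynamical system}, with iterates
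\[
T^{(0)}_\omega=\mathrm{id},\qquad T^{(n)}_\omega=T_{\sigma^{n-1}\omega}\circ\cdots\circ T_\omega .
\]
A measurable real function $(\omega,z)\mapsto g_\omega(z)$ has Birkhoff sums
\[
(S_ng)_\omega=\sum_{j=0}^{n-1}g_{\sigma^j\omega}\circ T^{(j)}_\omega ,
\]
and a \emph{quenched limit theorem} describes their distribution for a fixed typical $\omega$. Chung, Nakano and Wittsten \cite{CNW} proved such theorems for random U(1) extensions of expanding maps, which have a neutral direction. Their proof has two parts, and we replace both.

The first part is a spectral gap for the transfer operators, uniform in $\omega$. For a single map, exponential mixing goes back to Dolgopyat \cite{Dol98,Dol02}. Other proofs and related results are in \cite{Tsujii,Faure,BE,ChenHu}, and a recent extension is \cite{CF}. The established route is to expand in Fourier modes along the neutral direction, to treat the high modes by cancellation or semiclassical estimates, and to treat the low modes by quasi-compactness. In \cite{CNW} the high modes are handled by the semiclassical theorem of Nakano and Wittsten \cite{NW}, and the low modes by perturbing the deterministic spectrum. We work instead on the torus itself and show that an explicit quadratic functional, comparable to the squared $H^1$ norm, decreases by a fixed factor along any sufficiently long composition. The key is Lemma \ref{lem:energy}, which we have not found in the literature. It is in the spirit of hypocoercivity \cite{Villani}, and it uses the identity $\int d\chi\wedge d\psi=0$ familiar from compensated compactness.

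The second part passes from the gap to the limit theorems. Following Dragi\v{c}evi\'c, Froyland, Gonz\'alez-Tokman and Vaienti \cite{DFGV}, the authors of \cite{CNW} construct the leading Oseledets spaces of a twisted cocycle and of its adjoint. It is known that Oseledets theory can be avoided. Hafouta and Kifer \cite{HK} and Demers and Liverani \cite{DL} use contraction of Rugh's complex cones \cite{Rugh}, and Dolgopyat and Hafouta \cite{DH} give a short perturbative proof of a sequential complex Perron--Frobenius theorem. For the central limit theorem one can also use mixing of all orders, as Auer does \cite{Auer}. Our argument is closest to \cite{HK,DH}, but it constructs no twisted eigenvalues, eigenvectors or eigenfunctionals. It uses only the \emph{invariance} of one explicit cone, which keeps the moment generating function away from zero. Deducing a central limit theorem from such a zero-free disc is an idea of Bryc \cite{Bryc}; bounded families of analytic logarithms are used for time-dependent maps in \cite{Haf}.

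\subsection{Random U(1) extensions of expanding maps on $\Sone$}\label{ss:main}
Write $\Sone=\R/\Z$ and $\T^2=\Sone\times\Sone$. We consider maps of $\T^2$ of the form
\begin{equation}\label{eq:skew}
(x,s)\longmapsto\bigl(E(x),\ s+\tau(x)\bmod 1\bigr),
\end{equation}
where $E:\Sone\to\Sone$ and $\tau:\Sone\to\R$ are of class $\Ci^\infty$. Fix one such map $T_0$, given by $E_0$ and $\tau_0$, with $\min E_0'>1$. Let $k\ge2$ be the degree of $E_0$. Our standing hypothesis is:
\begin{equation}\tag{NC}
\text{there is no $U\in\Ci^1(\Sone)$ for which $\tau_0-U\circ E_0+U$ is constant.}
\end{equation}
The partial captivity assumed in \cite{CNW} implies (NC); see Appendix \ref{app}.

Choose a metric that induces the $\Ci^\infty$ topology, and let $\mathscr U_\epsilon$ be the set of maps \eqref{eq:skew} at distance at most $\epsilon$ from $T_0$. A \emph{random U(1) extension with noise level $\epsilon$} is a random dynamical system on $\T^2$ with $T_\omega\in\mathscr U_\epsilon$ almost surely. For small $\epsilon$ it has an almost surely unique measurable family of absolutely continuous probability measures $\mu_\omega$ with $(T_\omega)_*\mu_\omega=\mu_{\sigma\omega}$. This is reproved in Theorem \ref{thm:verify}.

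Fix an integer $m\ge1$ and a real number $r>1$ with $r\ge m$. Let $g\in L^\infty(\Omega,H^r(\T^2))$ be real-valued, where $H^r$ is the Sobolev space, and suppose that
\begin{equation}\label{eq:center}
\E_{\mu_\omega}[g_\omega]=0\quad\text{almost surely.}
\end{equation}
Put
\begin{equation}\label{eq:V}
V=\E_\PP[v],\qquad v_\omega=\E_{\mu_\omega}[g_\omega^2]+2\sum_{n=1}^\infty\E_{\mu_\omega}\bigl[g_\omega\cdot g_{\sigma^n\omega}\circ T^{(n)}_\omega\bigr].
\end{equation}
There is an $\epsilon_0>0$, depending only on $T_0$, $m$ and the metric, such that the following four theorems hold for all noise levels $0\le\epsilon\le\epsilon_0$.

\begin{mainthm}[Decay of correlations]\label{thm:A}
There are $\rho\in(0,1)$ and $C_g>0$ such that, for almost every $\omega$, all $u\in H^r(\T^2)$ and all $n\ge1$,
\[
\Bigl|\E_{\mu_\omega}\bigl[u\cdot g_{\sigma^n\omega}\circ T^{(n)}_\omega\bigr]-\E_{\mu_\omega}[u]\,\E_{\mu_\omega}\bigl[g_{\sigma^n\omega}\circ T^{(n)}_\omega\bigr]\Bigr|\le C_g\rho^n\|u\|_{H^r}.
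\]
\end{mainthm}

\begin{mainthm}[Central limit theorem]\label{thm:B}
If $V>0$, then for almost every $\omega$ and all $a\in\R$,
\[
\lim_{n\to\infty}\mu_\omega\bigl((S_ng)_\omega\le a\sqrt n\bigr)=\frac1{\sqrt{2\pi V}}\int_{-\infty}^ae^{-z^2/(2V)}\,dz .
\]
\end{mainthm}

\begin{mainthm}[Large deviation principle]\label{thm:C}
If $V>0$, there are $\delta_0>0$ and a nonrandom function $c:(-\delta_0,\delta_0)\to[0,\infty)$, continuous, strictly convex and vanishing only at $0$, such that for almost every $\omega$ and all $\delta\in(0,\delta_0)$,
\[
\lim_{n\to\infty}\frac1n\log\mu_\omega\bigl((S_ng)_\omega>n\delta\bigr)=-c(\delta).
\]
\end{mainthm}

\begin{mainthm}[Local central limit theorem]\label{thm:D}
If $V>0$ and condition $(\mathrm L)$ of Definition \ref{def:L} holds on $H^m(\T^2)$, then for almost every $\omega$ and every bounded interval $I$,
\[
\lim_{n\to\infty}\sup_{z\in\R}\Bigl|\sqrt n\,\mu_\omega\bigl(z+(S_ng)_\omega\in I\bigr)-\frac{|I|}{\sqrt{2\pi V}}\,e^{-z^2/(2nV)}\Bigr|=0 .
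\]
\end{mainthm}

These statements contain Theorems A--D of \cite{CNW}, where $m$ has to be large. Here one may take $m=1$, so Theorems \ref{thm:A}--\ref{thm:C} hold for every $r>1$. In \cite[Theorem D]{CNW} the factor $\sqrt n$ is misprinted outside the absolute value; we have stated the form proved there, which is \cite[Theorem 2.8]{CNW}.

Section \ref{sec:abstract} states abstract versions of the four theorems. Section \ref{sec:verify} checks their hypotheses for U(1) extensions, and Section \ref{sec:proofs} completes their proofs. Apart from textbook analysis and probability, we use only the ergodic theorems of Birkhoff and Kingman and the Beurling--Selberg approximation of an interval.

\section{Limit theorems for abstract random dynamical systems}\label{sec:abstract}

\subsection{The abstract setting}
Consider a random dynamical system on $M$ and probability measures $\mu_\omega$ on $M$ such that $\omega\mapsto\mu_\omega(A)$ is measurable for every measurable set $A$. By passing to a $\sigma$-invariant set of full measure, we assume throughout that almost sure hypotheses hold for every $\omega$.

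Let $(\mathscr B,\|\cdot\|)$ be a complex Banach space with a bounded linear functional $\ell$. Let $(\mathscr E,\|\cdot\|_{\mathscr E})$ be a seminormed complex vector space of measurable functions on $M$ that contains $1$ and is closed under products. Suppose we are given vectors $h_\omega\in\mathscr B$ and bounded operators $\cL_\omega$ on $\mathscr B$, and write $\cL^{(n)}_\omega=\cL_{\sigma^{n-1}\omega}\cdots\cL_\omega$.

\begin{dfn}\label{def:adm}
These data are \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(A1)] We have $\ell\circ\cL_\omega=\ell$ and $\cL_\omega h_\omega=h_{\sigma\omega}$. Both $\sup_\omega\|\cL_\omega\|$ and $B:=\sup_\omega\|h_\omega\|$ are finite.
\item[(A2)] The space $\mathscr B$ is a unital module over the algebra $\mathscr E$, and $\|u\varphi\|\le C\|u\|_{\mathscr E}\|\varphi\|$ for some constant $C$.
\item[(A3)] For all $n\ge0$ and $u_0,\dots,u_n\in\mathscr E$, the following expectation exists and
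\[
\E_{\mu_\omega}\Bigl[\prod_{j=0}^nu_j\circ T^{(j)}_\omega\Bigr]=\ell\bigl(u_n\cL_{\sigma^{n-1}\omega}(\cdots u_1\cL_\omega(u_0h_\omega)\cdots)\bigr).
\]
\end{itemize}
\end{dfn}

In particular $\ell(h_\omega)=1$.

\begin{dfn}[Uniform spectral gap]\label{def:UG}
Condition (UG) holds if there are $C>0$ and $\rho\in(0,1)$ such that
\[
\|\cL^{(n)}_\omega\varphi\|\le C\rho^n\|\varphi\|\qquad\text{for all $\omega$, all $n\ge0$ and all $\varphi\in\ker\ell$.}
\]
\end{dfn}

\begin{rmk}
In the framework of \cite[\S2.1]{CNW} one takes $\ell=\langle\,\cdot\,,1_M\rangle$. Condition (A3) then says that $h_\omega$ represents $\mu_\omega$ on products of observables along an orbit, which is how $h_\omega$ is used in \cite[\S\S2.2--2.3]{CNW}. We do not need the Lasota--Yorke condition (LY) of that paper, nor any measurability of $\omega\mapsto\cL_\omega$.
\end{rmk}

\subsection{Limit theorems}
In the next four theorems the data are admissible and satisfy (UG). The function $g$ is real and measurable on $\Omega\times M$, with $g_\omega\in\mathscr E$ and $\sup_\omega\|g_\omega\|_{\mathscr E}<\infty$, and it satisfies \eqref{eq:center}.

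\begin{thm}[Decay of correlations]\label{thm:decay}
There is a $C_g>0$ such that for all $\omega$, $n\ge1$ and $u\in\mathscr E$,
\[
\E_{\mu_\omega}\bigl[g_{\sigma^n\omega}\circ T^{(n)}_\omega\bigr]=0,\qquad
\bigl|\E_{\mu_\omega}\bigl[u\cdot g_{\sigma^n\omega}\circ T^{(n)}_\omega\bigr]\bigr|\le C_g\rho^n\|u\|_{\mathscr E}.
\]
\end{thm}

\begin{proof}
The first expectation is $\ell(g_{\sigma^n\omega}\cL^{(n)}_\omega h_\omega)=\ell(g_{\sigma^n\omega}h_{\sigma^n\omega})=0$. Hence the second equals $\ell(g_{\sigma^n\omega}\cL^{(n)}_\omega\varphi)$ with $\varphi=uh_\omega-\ell(uh_\omega)h_\omega\in\ker\ell$. Now apply (A2) and (UG).
\end{proof}

Thus \eqref{eq:V} defines a bounded measurable function $v$ and a number $V$.

\begin{thm}[Central limit theorem]\label{thm:clt}
If $V>0$, the conclusion of Theorem \ref{thm:B} holds.
\end{thm}

\begin{thm}[Large deviation principle]\label{thm:ldp}
If $V>0$, the conclusion of Theorem \ref{thm:C} holds.
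\end{thm}

\begin{thm}[Local central limit theorem]\label{thm:lclt}
If $V>0$ and condition $(\mathrm L)$ is satisfied, the conclusion of Theorem \ref{thm:D} holds.
\end{thm}

\subsection{Twisted operators and condition (L)}
As usual in the Nagaev--Guivarc'h method, for $\theta\in\C$ we put
\[
\cL_{\theta,\omega}\varphi=\cL_\omega(e^{\theta g_\omega}\varphi):=\sum_{j=0}^\infty\frac{\theta^j}{j!}\cL_\omega(g_\omega^j\varphi),\qquad
\cL^{(n)}_{\theta,\omega}=\cL_{\theta,\sigma^{n-1}\omega}\cdots\cL_{\theta,\omega}.
\]
By (A1) and (A2) these operators are entire in $\theta$, and for each fixed $n$,
\begin{equation}\label{eq:close}
\sup_\omega\|\cL^{(n)}_{\theta,\omega}-\cL^{(n)}_\omega\|\to0\qquad(\theta\to0).
\end{equation}
They represent the moment generating function:
\begin{equation}\label{eq:Z}
Z_{n,\omega}(\theta):=\E_{\mu_\omega}\bigl[e^{\theta(S_ng)_\omega}\bigr]=\ell(\cL^{(n)}_{\theta,\omega}h_\omega).
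\end{equation}
Indeed, by (A3) and the multinomial theorem, the $j$th Taylor coefficient of the right side is $\E_{\mu_\omega}[(S_ng)_\omega^j]/j!$. Summing the even terms shows that $\cosh(|\theta|(S_ng)_\omega)$ is integrable, so \eqref{eq:Z} follows by dominated convergence.

\begin{dfn}\label{def:L}
Condition (L) holds if, for each compact interval $I\subset\R\setminus\{0\}$, there is a $\kappa\in(0,1)$ such that
\[
\sup_{n\ge0}\,\sup_{t\in I}\,\kappa^{-n}\|\cL^{(n)}_{it,\omega}\|<\infty\quad\text{for almost every $\omega$.}
\]
\end{dfn}

This is the hypothesis of the local theorem in \cite{CNW}, required here only for compact intervals. Sufficient conditions for it are given in \cite[\S\S2.4--2.5]{CNW}; we neither use nor reprove them.

\subsection{Application to random U(1) extensions of expanding maps}
Theorems \ref{thm:A}--\ref{thm:D} are obtained by combining Theorems \ref{thm:decay}--\ref{thm:lclt} with the next statement.

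\begin{thm}\label{thm:verify}
Assume $(\mathrm{NC})$ and let $m\ge1$ be an integer. There is an $\epsilon_0>0$ such that every random U(1) extension with noise level at most $\epsilon_0$ has an almost surely unique measurable family of absolutely continuous probability measures $\mu_\omega=h_\omega\,dx\,ds$ with $(T_\omega)_*\mu_\omega=\mu_{\sigma\omega}$. Let $\cL_\omega$ be the transfer operator of $T_\omega$ with respect to Lebesgue measure. If $r>1$ and $r\ge m$, then with
\[
\mathscr B=H^m(\T^2),\qquad\mathscr E=H^r(\T^2),\qquad\ell(\varphi)=\int_{\T^2}\varphi\,dx\,ds,
\]
the data are admissible and satisfy $(\mathrm{UG})$.
\end{thm}

\section{Hypothesis verification}\label{sec:verify}

We now prove Theorem \ref{thm:verify}. All estimates hold for arbitrary compositions of maps in $\mathscr U_\epsilon$, and randomness enters only at the end.

\subsection*{Notation}
Fix $1<\lambda<\min E_0'$. Take $\epsilon>0$ so small that all maps in $\mathscr U_\epsilon$ satisfy $E'\ge\lambda$ and have $E'$ and $\tau'$ uniformly bounded in $\Ci^m$. We shall decrease $\epsilon$ just once more, in Lemma \ref{lem:var}. A \emph{word of length $n\ge0$} is a composition of $n$ maps from $\mathscr U_\epsilon$. Constants denoted by $C$ do not depend on the words involved or on their lengths.

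Integrals without a stated domain are Lebesgue integrals over $\T^2$, and $\|\cdot\|_2$ is the $L^2$ norm. Subscripts $x$ and $s$ denote partial derivatives. Functions of $x$ are also regarded as functions on $\T^2$.

\subsection{Preliminaries}
A word $F$ of length $n$ has the form \eqref{eq:skew}, with functions $E_F$ and $\tau_F$. Set
\[
J_F=1/E_F'\le\lambda^{-n},\qquad p_F=\tau_F'/E_F'.
\]
Thus $p_F$ is the slope of the image of a horizontal vector under $DF$. For two words $F$ and $G$, the chain rule gives
\begin{equation}\label{eq:chain}
J_{G\circ F}=(J_G\circ F)J_F,\qquad p_{G\circ F}=p_G\circ F+(J_G\circ F)p_F,
\end{equation}
and hence
\begin{align*}
J_{G\circ F}'&=J_G'\circ F+(J_G\circ F)J_F',\\
J_{G\circ F}\,p_{G\circ F}'&=(J_Gp_G')\circ F+\bigl((J_GJ_G')\circ F\bigr)p_F+(J_G\circ F)^2J_Fp_F'.
\end{align*}
Take $G$ of length one. The suprema of $|p_F|$, of $|J_F'|$, and then of $|J_Fp_F'|$, over words of length $n$, each satisfy a recursion $a_{n+1}\le C+\lambda^{-1}a_n$. So there is a $K\ge1$ such that
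\begin{equation}\label{eq:K}
|p_F|,\ |J_F'|,\ |J_Fp_F'|\le K\qquad\text{for every word $F$.}
\end{equation}
The same $K$ works when $\epsilon$ is decreased.

The transfer operator of $F$ is
\[
\cL_F\varphi(x,s)=\sum_{E_F(y)=x}J_F(y)\,\varphi\bigl(y,s-\tau_F(y)\bigr).
\]
It is positive, preserves integrals, and satisfies $\cL_{G\circ F}=\cL_G\cL_F$ and $\cL_F(\varphi\cdot\psi\circ F)=\psi\,\cL_F\varphi$. Since $dy/dx=J_F(y)$ on each inverse branch,
\begin{equation}\label{eq:comm}
\partial_s\cL_F=\cL_F\partial_s,\qquad\partial_x\cL_F=\cL_F\,(J_F\partial_x-p_F\partial_s+J_F').
\end{equation}
The positive function $h_F=\cL_F1$ depends only on $x$ and has integral $1$. By \eqref{eq:comm}, $h_F'=\cL_FJ_F'$. Therefore
\begin{equation}\label{eq:h}
|h_F'|\le Kh_F,\qquad e^{-K}\le h_F\le e^K .
\end{equation}
The Cauchy--Schwarz inequality gives $|\cL_F\varphi|^2\le h_F\,\cL_F(|\varphi|^2)$. Together with \eqref{eq:K} and \eqref{eq:comm}, this yields
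\begin{equation}\label{eq:bdd}
\|\cL_F\varphi\|_2\le C\|\varphi\|_2,\qquad\|\cL_F\varphi\|_{H^1}\le C\|\varphi\|_{H^1}.
\end{equation}

\subsection{The variance of the slopes}
Hypothesis (NC) is used only in the following lemma, which says that the slopes arriving at any point have variance bounded below. It is a version of the known equivalence between (NC) and transversality, and we follow the usual argument; compare \cite{Tsujii} and \cite[\S2]{BE}.

\begin{lem}\label{lem:var}
If $\epsilon$ is small enough, there are $q\ge1$ and $c_0>0$ such that
\[
\cL_F\bigl((p_F-t)^2\bigr)\ge c_0\quad\text{everywhere,}
\]
for all $t\in\R$ and all words $F$ of length at least $q$.
\end{lem}

\begin{proof}
By \eqref{eq:chain} and \eqref{eq:K},
\begin{equation}\label{eq:tail}
|p_{G\circ F}-p_G\circ F|\le K\lambda^{-n}\qquad\text{if $G$ has length $n$.}
\end{equation}
Let $u_n^+(x)$ and $u_n^-(x)$ be the maximum and minimum of $p_{T_0^n}$ on $E_0^{-n}(x)$. These functions are continuous, and by \eqref{eq:tail} they converge uniformly to functions $u^+\ge u^-$. Formula \eqref{eq:chain} with $G=T_0$ and $F=T_0^n$ gives, in the limit,
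\[
u^-\circ E_0\le\frac{\tau_0'+u^-}{E_0'}\le\frac{\tau_0'+u^+}{E_0'}\le u^+\circ E_0 .
\]
Hence the closed set $\{u^+=u^-\}$ contains all preimages of its points. If it is nonempty, it is the whole circle, because the iterated preimages of a point are dense. In that case $u=u^+$ satisfies $E_0'\cdot u\circ E_0=\tau_0'+u$. Integration gives $k\int u=\int u$, so $\int u=0$ and $u=U'$ for some $U\in\Ci^1(\Sone)$. This contradicts (NC).

Thus $\min(u^+-u^-)>0$, and we can fix $q$ with $\min(u_q^+-u_q^-)>4K\lambda^{-q}$. As $\epsilon\to0$, words of length $q$ converge uniformly to $T_0^q$ in $\Ci^1$. So for small $\epsilon$, the oscillation of $p_G$ on $E_G^{-1}(x)$ is at least $4K\lambda^{-q}$ for every $x$ and every word $G$ of length $q$. Given $x$ and $t$, we can therefore choose $y_0\in E_G^{-1}(x)$ with $|p_G(y_0)-t|\ge2K\lambda^{-q}$.

Any word of length at least $q$ can be written as $G\circ F$ with such a $G$. By \eqref{eq:tail} we have $|p_{G\circ F}-t|\ge K\lambda^{-q}$ on $E_F^{-1}(y_0)$. Keeping only these preimages of $x$, we get
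\[
\cL_{G\circ F}\bigl((p_{G\circ F}-t)^2\bigr)(x)\ge K^2\lambda^{-2q}J_G(y_0)h_F(y_0).
\]
The right side has a uniform positive lower bound, by \eqref{eq:h} and because $q$ is fixed.
\end{proof}

From now on $\epsilon=\epsilon_0>0$ is fixed as in Lemma \ref{lem:var}.

\subsection{The energy inequality}
For a positive function $h$ and a real function $\varphi$, put
\[
Q_h(\varphi)=\int(\varphi^2+\varphi_s^2)\,h .
\]
This energy cannot increase under the normalized transfer operator. The next lemma says that the energy lost controls the whole gradient of the image, up to a small error.

\begin{lem}\label{lem:energy}
Let $F$ be a word of length $N\ge q$ and let $G$ be any word. Put $h=h_G$, $\bar h=h_{F\circ G}=\cL_Fh$ and $P\varphi=\cL_F(h\varphi)/\bar h$. Then for every smooth real function $\varphi$,
\[
\|\nabla P\varphi\|_2^2\le C\Bigl(\lambda^{-2N}\|\varphi_x\|_2^2+Q_h(\varphi)-Q_{\bar h}(P\varphi)\Bigr),
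\]
where $C$ is independent of $F$, $G$ and $N$.
\end{lem}

\begin{proof}
Write $J=J_F$ and $p=p_F$. The operator $P$ is positive, commutes with $\partial_s$, and is uniformly bounded on $L^2$ by \eqref{eq:h} and \eqref{eq:bdd}. It also satisfies
\[
P1=1,\qquad P(\varphi\cdot\psi\circ F)=\psi\,P\varphi,\qquad\int(P\varphi)\,\bar h=\int\varphi\,h .
\]
Set $\psi=P\varphi$ and $f=\varphi-\psi\circ F$, so that $f_s=\varphi_s-\psi_s\circ F$. Since $Pf=Pf_s=0$, both $f$ and $f_s$ are orthogonal in $L^2(h\,dx\,ds)$ to all functions composed with $F$. Hence $Q_h(\varphi)-Q_{\bar h}(\psi)=Q_h(f)$. It therefore suffices to prove that
\[
\|\nabla\psi\|_2\le C\Delta,\qquad\text{where }\Delta=\lambda^{-N}\|\varphi_x\|_2+\|f\|_2+\|f_s\|_2 .
\]
We write $O(\Delta)$ for a function whose $L^2$ norm is at most $C\Delta$.

By \eqref{eq:comm},
\begin{equation}\label{eq:commP}
\partial_xP=P\,(J\partial_x-p\,\partial_s+b),\qquad b=J'+J\frac{h'}h-\frac{\bar h'}{\bar h}\circ F,
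\end{equation}
and $|b|\le3K$. Let $a=a(x)$ be a smooth function such that $Pa$ is constant and $|a|+|Ja'|\le C$. Applying \eqref{eq:commP} to $a$ gives $P(Ja'+ba)=0$. Applying it to $a\varphi$ then gives
\begin{align}
\partial_xP(a\varphi)&=P\bigl(Ja\varphi_x-pa\varphi_s+(Ja'+ba)\varphi\bigr)\notag\\
&=-P(pa)\,\psi_s+P\bigl(Ja\varphi_x-paf_s+(Ja'+ba)f\bigr)\notag\\
&=-P(pa)\,\psi_s+O(\Delta).\label{eq:key}
\end{align}

We use \eqref{eq:key} twice: with $a=1$, and with the centered slope
\[
a=w:=p-(Pp)\circ F .
\]
The second choice is allowed. Indeed, $Pw=0$ and $|w|\le2K$, and \eqref{eq:commP} shows that $Jw'=Jp'-\bigl(P(Jp'+bp)\bigr)\circ F$, which is bounded by \eqref{eq:K}. Let $\chi=P(w\varphi)$. Since $Pw=0$, we have $P(pw)=P(w^2)$ and $\chi_s=P(wf_s)$. Thus
\begin{equation}\label{eq:three}
\psi_x=-(Pp)\,\psi_s+O(\Delta),\qquad\chi_x=-P(w^2)\,\psi_s+O(\Delta),\qquad\chi_s=O(\Delta).
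\end{equation}
Lemma \ref{lem:var}, used at the point $x$ with $t=Pp(x)$, together with \eqref{eq:h}, gives $P(w^2)\ge e^{-2K}c_0$.

Integration by parts on the torus gives
\[
\int\chi_x\psi_s=\int\chi_s\psi_x .
\]
Inserting \eqref{eq:three}, we obtain
\[
e^{-2K}c_0\|\psi_s\|_2^2\le\int P(w^2)\,\psi_s^2\le C\Delta\bigl(\|\psi_s\|_2+\Delta\bigr).
\]
Hence $\|\psi_s\|_2\le C\Delta$, and the first relation in \eqref{eq:three} gives $\|\psi_x\|_2\le C\Delta$.
\end{proof}

\subsection{Condition (UG)}

\begin{prop}\label{prop:gap}
There are $C>0$ and $\rho\in(0,1)$ such that
\[
\|\cL_F\varphi\|_{H^m}\le C\rho^n\|\varphi\|_{H^m}
\]
for every word $F$ of length $n$ and every $\varphi\in H^m(\T^2)$ with $\int\varphi=0$.
\end{prop}

\begin{proof}
We may assume that $\varphi$ is smooth and real. Let $T_1,T_2,\ldots\in\mathscr U_\epsilon$ be arbitrary, and put $F_n=T_n\circ\cdots\circ T_1$.

\emph{The estimate in $H^1$.} For an integer $N\ge q$ to be chosen, let
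\[
h_j=h_{F_{jN}},\qquad\psi_j=\frac{\cL_{F_{jN}}\varphi}{h_j},\qquad X_j=\|\psi_j\|_{H^1}^2,\qquad Y_j=Q_{h_j}(\psi_j).
\]
Since $\int\psi_jh_j=0$, the Poincar\'e inequality gives
\[
\int\psi_j^2\,h_j\le\int\Bigl(\psi_j-\int\psi_j\Bigr)^2h_j\le C\|\nabla\psi_j\|_2^2 .
\]
So $X_j\le C\|\nabla\psi_j\|_2^2$. Moreover $\psi_{j+1}=P\psi_j$, where $P$ is the operator of Lemma \ref{lem:energy} for $F=T_{(j+1)N}\circ\cdots\circ T_{jN+1}$ and $G=F_{jN}$. Consequently
\[
X_{j+1}\le C_1\lambda^{-2N}X_j+C_1(Y_j-Y_{j+1}),
\]
with $C_1$ independent of $N$. Fix $N$ with $C_1\lambda^{-2N}\le\frac12$, and put $W_j=X_j+C_1Y_j$. Then $X_j\le W_j\le(1+C_1e^K)X_j$, and
\[
W_{j+1}\le W_j-\tfrac12X_j\le\Bigl(1-\frac1{2(1+C_1e^K)}\Bigr)W_j .
\]
Since $\psi_0=\varphi$, this and \eqref{eq:h} prove the estimate in $H^1$ when $N$ divides $n$. The other values of $n$ follow from \eqref{eq:bdd}.

\emph{Higher derivatives.} Suppose the estimate holds in $H^j$, where $1\le j<m$, and put $\varphi_n=\cL_{F_n}\varphi$. The function $\partial_s\varphi$ also has integral zero, and $\partial_s$ commutes with $\cL_{F_n}$. Therefore
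\[
A_n:=\|\varphi_n\|_{H^j}+\|\partial_s\varphi_n\|_{H^j}\le C\rho^n\|\varphi\|_{H^{j+1}}.
\]
This controls every derivative of order at most $j+1$ except $\partial_x^{j+1}\varphi_n$. For that one, repeated use of \eqref{eq:comm} for the single map $T_n$ gives
\[
\partial_x^{j+1}\varphi_n=\cL_{T_n}\bigl(J_{T_n}^{j+1}\,\partial_x^{j+1}\varphi_{n-1}\bigr)+R_n,\qquad\|R_n\|_2\le CA_{n-1}.
\]
Put $R_0=\partial_x^{j+1}\varphi$ and $G_i=T_n\circ\cdots\circ T_{i+1}$, with $G_n=\mathrm{id}$. Iterating, and using \eqref{eq:chain} and \eqref{eq:bdd}, we find
\[
\|\partial_x^{j+1}\varphi_n\|_2=\Bigl\|\sum_{i=0}^n\cL_{G_i}\bigl(J_{G_i}^{j+1}R_i\bigr)\Bigr\|_2\le C\sum_{i=0}^n\lambda^{-(n-i)}\rho^i\,\|\varphi\|_{H^{j+1}}.
\]
So the estimate holds in $H^{j+1}$ with any rate larger than $\max\{\rho,\lambda^{-1}\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:verify}]
By \eqref{eq:comm} and \eqref{eq:bdd}, the operators $\cL_\omega=\cL_{T_\omega}$ are uniformly bounded on $H^m$. Proposition \ref{prop:gap} gives (UG). It also shows that
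\[
\cL^{(n+1)}_{\sigma^{-n-1}\omega}1-\cL^{(n)}_{\sigma^{-n}\omega}1=\cL^{(n)}_{\sigma^{-n}\omega}\bigl(\cL_{\sigma^{-n-1}\omega}1-1\bigr)
\]
has $H^m$ norm at most $C\rho^n$. Hence $h_\omega=\lim_n\cL^{(n)}_{\sigma^{-n}\omega}1$ exists and is uniformly bounded in $H^m$. It is a probability density with $\cL_\omega h_\omega=h_{\sigma\omega}$. This proves (A1) and the invariance of the family $\mu_\omega=h_\omega\,dx\,ds$. For a Borel set $A$, the function $\omega\mapsto\mu_\omega(A)=\lim_n\int1_A\circ T^{(n)}_{\sigma^{-n}\omega}$ is measurable.

Since $r>1$, the space $H^r(\T^2)$ is an algebra of continuous functions. Multiplication by $u\in H^r$ has norm at most $C\|u\|_{H^r}$ on $H^r$ and on $L^2$, and hence on $H^m$ by interpolation. This is (A2). Condition (A3) follows from $\int\varphi\cdot\psi\circ T_\omega=\int\psi\,\cL_\omega\varphi$.

For uniqueness, let $\tilde h_\omega$ be the densities of another such family, and consider the measurable function $d(\omega)=\|\tilde h_\omega-h_\omega\|_{L^1}\le2$. Transfer operators do not increase the $L^1$ norm. Approximating $\tilde h_\omega-h_\omega$ by smooth functions of integral zero and using (UG), we see that $d(\sigma^n\omega)=\|\cL^{(n)}_\omega(\tilde h_\omega-h_\omega)\|_{L^1}\to0$ almost surely. Thus $\E_\PP[d]=\E_\PP[d\circ\sigma^n]\to0$, and $d=0$ almost surely.
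\end{proof}

\section{Proofs of Theorems \ref{thm:clt}, \ref{thm:ldp} and \ref{thm:lclt}}\label{sec:proofs}

We return to the abstract setting and abbreviate $(S_ng)_\omega$ to $S_n$. Constants denoted by $C$ do not depend on $n$, $\omega$ or $\theta$.

\subsection{A zero-free disc}
All three theorems rest on the following property of the functions \eqref{eq:Z}.

\begin{prop}\label{prop:disc}
There is a disc $\mathbb B=\{\theta\in\C:|\theta|<\theta_0\}$ with the following properties.
\begin{enumerate}
\item[$\mathrm{(1)}$] For all $n\ge1$ and $\omega$ we have $Z_{n,\omega}=e^{\Lambda_{n,\omega}}$ on $\mathbb B$, where $\Lambda_{n,\omega}$ is holomorphic, $\Lambda_{n,\omega}(0)=0$ and $|\Lambda_{n,\omega}|\le n$.
\item[$\mathrm{(2)}$] Almost surely, $\Lambda_{n,\omega}/n$ converges locally uniformly on $\mathbb B$ to a nonrandom holomorphic function $\Lambda$.
\item[$\mathrm{(3)}$] We have $\Lambda_{n,\omega}'(0)=0$ and $\Lambda''(0)=V$.
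\end{enumerate}
\end{prop}

\begin{proof}
(1) Applying (UG) to $\varphi-\ell(\varphi)h_\omega$, we find an $N\ge1$ such that
\[
\|\cL^{(N)}_\omega\varphi\|\le\tfrac14\|\varphi\|+B|\ell(\varphi)|\qquad\text{for all $\omega$ and $\varphi\in\mathscr B$.}
\]
Note that $B\|\ell\|\ge1$. By \eqref{eq:close} we can choose $\theta_0$ so that
\[
\|\cL^{(j)}_{\theta,\omega}-\cL^{(j)}_\omega\|\le\frac1{16B\|\ell\|}\qquad\text{for all $\omega$, $\theta\in\mathbb B$ and $0\le j\le N$.}
\]
Consider the cone
\[
\mathscr K=\{\varphi\in\mathscr B\setminus\{0\}:\|\varphi\|\le4B|\ell(\varphi)|\}.
\]
If $\varphi\in\mathscr K$ and $\ell(\varphi)=1$, the two estimates above and $\ell\circ\cL_\omega=\ell$ give
\begin{equation}\label{eq:ratio}
|\ell(\cL^{(j)}_{\theta,\omega}\varphi)-1|\le\tfrac14\quad(0\le j\le N),\qquad\|\cL^{(N)}_{\theta,\omega}\varphi\|\le3B .
\end{equation}
Hence $\cL^{(N)}_{\theta,\omega}\mathscr K\subset\mathscr K$. Since $h_\omega\in\mathscr K$, all the vectors $\cL^{(iN)}_{\theta,\omega}h_\omega$, $i\ge0$, lie in $\mathscr K$. So \eqref{eq:ratio} yields
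\[
\Bigl|\frac{Z_{iN+j,\omega}(\theta)}{Z_{iN,\omega}(\theta)}-1\Bigr|\le\frac14\qquad(i\ge0,\ 1\le j\le N).
\]
The function $Z_{n,\omega}$ is a product of at most $n$ such ratios, each equal to $1$ at $\theta=0$. Let $\Lambda_{n,\omega}$ be the sum of their principal logarithms. It has the stated properties, and it is real for real $\theta$.

(2) Writing $n=iN+j$, we get from the invariance of $\mathscr K$ and \eqref{eq:ratio} that
\begin{equation}\label{eq:cone}
0<\|\cL^{(n)}_{\theta,\omega}\varphi\|\le C|\ell(\cL^{(n)}_{\theta,\omega}\varphi)|\qquad(\varphi\in\mathscr K,\ n\ge0).
\end{equation}
The ball of radius $\gamma=1/(2\|\ell\|)$ about $h_\omega$ lies in $\mathscr K$, because $\|\varphi\|\le2B$ and $|\ell(\varphi)|\ge\frac12$ there. Thus the linear functional $\ell\circ\cL^{(n)}_{\theta,\omega}$ has no zero in this ball. Its value at the center is $Z_{n,\omega}(\theta)$, so
\[
\gamma\,\|\ell\circ\cL^{(n)}_{\theta,\omega}\|\le|Z_{n,\omega}(\theta)| .
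\]
Combining this with \eqref{eq:cone}, we obtain
\[
|Z_{n+n',\omega}(\theta)|\le\|\ell\circ\cL^{(n')}_{\theta,\sigma^n\omega}\|\,\|\cL^{(n)}_{\theta,\omega}h_\omega\|\le C\,|Z_{n',\sigma^n\omega}(\theta)|\,|Z_{n,\omega}(\theta)| .
\]
For real $\theta\in\mathbb B$, the functions $\omega\mapsto\Lambda_{n,\omega}(\theta)+\log C$ therefore form a subadditive sequence. Each is bounded, and is measurable because $Z_{n,\omega}(\theta)=\E_{\mu_\omega}[e^{\theta S_n}]$. By Kingman's theorem, almost surely $\Lambda_{n,\omega}(\theta)/n$ converges to a nonrandom limit for every rational $\theta\in\mathbb B$. Since $|\Lambda_{n,\omega}/n|\le1$, Vitali's convergence theorem gives (2).

(3) By Theorem \ref{thm:decay}, $\Lambda_{n,\omega}'(0)=\E_{\mu_\omega}[S_n]=0$. Let $\Gamma_j(\omega)=\E_{\mu_\omega}[g_\omega\cdot g_{\sigma^j\omega}\circ T^{(j)}_\omega]$, so that $|\Gamma_j|\le C\rho^j$. Using (A1) and (A3), we get
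\[
\Lambda_{n,\omega}''(0)=\E_{\mu_\omega}[S_n^2]=\sum_{i=0}^{n-1}\Bigl(\Gamma_0+2\sum_{j=1}^{n-1-i}\Gamma_j\Bigr)(\sigma^i\omega)=\sum_{i=0}^{n-1}v_{\sigma^i\omega}+O(1).
\]
Divide by $n$, and apply (2) and Birkhoff's theorem.
\end{proof}

For the rest of the section we fix an $\omega$ for which the convergence in (2) holds, and write $Z_n=Z_{n,\omega}$ and $\Lambda_n=\Lambda_{n,\omega}$. Then $V_n:=\Lambda_n''(0)/n\to V$, and Cauchy's estimates give
\begin{equation}\label{eq:taylor}
\bigl|\Lambda_n(\theta)-\tfrac12nV_n\theta^2\bigr|\le2n|\theta/\theta_0|^3\qquad(|\theta|\le\theta_0/2).
\end{equation}

\subsection{Central limit theorem}
For each $t\in\R$, inequality \eqref{eq:taylor} shows that
\begin{equation}\label{eq:char}
\E_{\mu_\omega}\bigl[e^{itS_n/\sqrt n}\bigr]=Z_n(it/\sqrt n)\longrightarrow e^{-Vt^2/2}.
\end{equation}
Theorem \ref{thm:clt} follows from L\'evy's continuity theorem.\qed

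\subsection{Large deviation principle}
We include the classical change of measure argument. Since $\Lambda''(0)=V>0$, there is a $\theta_1\in(0,\theta_0)$ with $\Lambda''>0$ on $[-\theta_1,\theta_1]$. Put $\delta_0=\min\{\Lambda'(\theta_1),-\Lambda'(-\theta_1)\}>0$. For $|\delta|<\delta_0$, let $\theta\in(-\theta_1,\theta_1)$ be the solution of $\Lambda'(\theta)=\delta$, and set
\[
c(\delta)=\theta\delta-\Lambda(\theta).
\]
Then $c$ is smooth, $c(0)=c'(0)=0$ and $c''(\delta)=1/\Lambda''(\theta)>0$. So $c$ has the required properties.

Let $0<\delta<\delta_0$, so that $\theta>0$. Markov's inequality gives
\[
\mu_\omega(S_n>n\delta)\le e^{\Lambda_n(\theta)-n\theta\delta}=e^{-nc(\delta)+o(n)}.
\]
For the lower bound, take $\vartheta\in(\theta,\theta_1)$ and put $\delta'=\Lambda'(\vartheta)>\delta$. Under the probability measure $\nu_n=e^{\vartheta S_n-\Lambda_n(\vartheta)}\mu_\omega$, the variable $S_n/n$ has mean $\Lambda_n'(\vartheta)/n\to\delta'$ and variance $\Lambda_n''(\vartheta)/n^2\to0$. Hence the event $A_n=\{\delta<S_n/n<2\delta'-\delta\}$ satisfies $\nu_n(A_n)\to1$. Since
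\[
\mu_\omega(S_n>n\delta)\ge\mu_\omega(A_n)\ge e^{\Lambda_n(\vartheta)-n\vartheta(2\delta'-\delta)}\,\nu_n(A_n),
\]
the lower limit of $\frac1n\log\mu_\omega(S_n>n\delta)$ is at least $\Lambda(\vartheta)-\vartheta(2\delta'-\delta)$. This tends to $-c(\delta)$ as $\vartheta\downarrow\theta$, which proves Theorem \ref{thm:ldp}.\qed

\subsection{Local central limit theorem}
Choose $t_0\in(0,\theta_0/2]$ with $2t_0/\theta_0^3\le V/8$. Once $n$ is so large that $V_n\ge V/2$, inequality \eqref{eq:taylor} gives
\begin{equation}\label{eq:small}
|Z_n(it)|\le e^{-nVt^2/8}\qquad(|t|\le t_0).
\end{equation}
Apply condition (L) to the intervals $\pm[t_0,R]$ for integers $R>t_0$. After discarding one more null set, we get from \eqref{eq:Z} that
\begin{equation}\label{eq:large}
\sqrt n\sup_{t_0\le|t|\le R}|Z_n(it)|\to0\qquad\text{for every $R>t_0$.}
\end{equation}

Let $u\in L^1(\R)$ be continuous, and suppose that $\hat u(t)=\int_\R e^{-it\zeta}u(\zeta)\,d\zeta$ has compact support. By Fourier inversion,
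\[
\sqrt n\,\E_{\mu_\omega}[u(z+S_n)]=\frac1{2\pi}\int_\R e^{itz/\sqrt n}\,\hat u(t/\sqrt n)\,Z_n(it/\sqrt n)\,dt .
\]
The functions $\hat u(t/\sqrt n)Z_n(it/\sqrt n)$ converge in $L^1(\R)$ to $\hat u(0)e^{-Vt^2/2}$. Indeed, on $|t|\le t_0\sqrt n$ we use \eqref{eq:char}, \eqref{eq:small} and dominated convergence, and their $L^1$ norms on the complement tend to zero by \eqref{eq:large}. Therefore
\begin{equation}\label{eq:smooth}
\sup_{z\in\R}\Bigl|\sqrt n\,\E_{\mu_\omega}[u(z+S_n)]-\frac{e^{-z^2/(2nV)}}{\sqrt{2\pi V}}\int_\R u\Bigr|\to0 .
\end{equation}

For every bounded interval $I$ and every $\eta>0$, the Beurling--Selberg construction \cite{Vaaler} provides continuous integrable functions $u_-\le1_I\le u_+$ with compactly supported Fourier transforms and $\int_\R(u_+-u_-)<\eta$. Applying \eqref{eq:smooth} to $u_\pm$, we see that the supremum in Theorem \ref{thm:D} has upper limit at most $\eta/\sqrt{2\pi V}$. Letting $\eta\to0$ proves Theorem \ref{thm:lclt}.\qed

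\appendix

\section{The partial captivity condition}\label{app}

For completeness we check the known fact (see \cite{NW,NTW}) that partial captivity implies (NC). Let $\lambda_0=\min E_0'$, fix $R>\|\tau_0'\|_\infty$, and let $\mathscr K_R$ be the cone of vectors $(\xi,\eta)\in\R^2$ with $|\eta|\le R|\xi|/(\lambda_0-1)$. Let $\mathcal N_n$ be the maximum, over $z\in\T^2$ and nonzero $\mathbf v\in\R^2$, of
\[
\#\{\zeta\in T_0^{-n}(z):\mathbf v\in DT_0^n(\zeta)\mathscr K_R\}.
\]
Partial captivity of $T_0$ means that $\mathcal N_n^{1/n}\to1$.

Suppose (NC) fails, and put $u=U'$. Then $E_0'\cdot u\circ E_0=\tau_0'+u$. This gives $\|u\|_\infty\le\|\tau_0'\|_\infty/(\lambda_0-1)$, so $(1,u(x))\in\mathscr K_R$ for all $x$. It also says that $DT_0(x,s)$ maps $(1,u(x))$ to a positive multiple of $(1,u(E_0(x)))$. Hence, for $z=(x,s)$, the vector $(1,u(x))$ belongs to all $k^n$ cones $DT_0^n(\zeta)\mathscr K_R$ with $\zeta\in T_0^{-n}(z)$. Thus $\mathcal N_n=k^n$, and $T_0$ is not partially captive.

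\end{document}
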